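\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{atheorem}{Theorem \ref{thmSharp}}
\newtheorem*{btheorem}{Theorem \ref{thmEveryN}}
\newtheorem*{ctheorem}{Theorem \ref{thmHeight}}
\newtheorem*{dtheorem}{Theorem \ref{thmFirstOrder}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\O{{\mathcal O}}
\def\S{{\mathcal S}}
\def\Id{\mathrm{Id}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\newcommand\gen[1]{\left\langle#1\right\rangle}

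\begin{document}

\title[The contractibility of the Quillen poset]{The contractibility of the Quillen poset as a finite space: sharp bounds and long contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stong asked whether the poset $\A_p(G)$ is a contractible finite space whenever $\O_p(G)\neq 1$, and Minian and Piterman found a counterexample for $p=2$. For every prime we determine the least $p$-rank and the least Sylow order of a counterexample, both among all finite groups and among the $p$-solvable ones. We then show that every natural number is the exact number of steps needed to contract $\A_p(G)$ for some solvable group $G$, that this number cannot be bounded in terms of the height of the poset, and that no first-order sentence about $G$ characterizes the contractibility of $\A_p(G)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime dividing its order. Brown \cite{Bro75} and Quillen \cite{Qui78} began the topological study of the poset $\S_p(G)$ of non-trivial $p$-subgroups of $G$ and of its subposet $\A_p(G)$ of elementary abelian subgroups. The order complexes of these posets are homotopy equivalent, and they are contractible when the largest normal $p$-subgroup $\O_p(G)$ is non-trivial. The converse is Quillen's conjecture. Large parts of it were established in \cite{AS93,PS}, and a proof has been announced in the preprint \cite{OAI}. We will not use these results.

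Stong \cite{Sto84} regarded the two posets as finite topological spaces. Contractibility is then a stronger property, and it is the one meant throughout this article. He showed that $\S_p(G)$ is contractible exactly when $\O_p(G)\neq1$, and that this condition is necessary for the contractibility of $\A_p(G)$. He asked whether it is also sufficient.

Minian and Piterman \cite{MP18} showed that it is not. By a computer search they found a counterexample for $p=2$, of order $576$. They also proved that the answer is affirmative if $m_p(G)\leq 2$ or $|G|_p\leq p^3$. Here $m_p(G)$ is the $p$-rank of $G$, which exceeds the height of $\A_p(G)$ by one, and $|G|_p$ is the order of a Sylow $p$-subgroup. In the same paper they introduced contractibility in $n$ steps. They characterized it for $\A_p(G)$ in terms of the group when $n\le 3$, and in terms of a sequence of retracts of the poset for general $n$. We write $s_p(G)$ for the least number of steps in which $\A_p(G)$ is contractible, with $s_p(G)=\infty$ if it is not contractible. The largest finite value exhibited in \cite{MP18} is $3$. The finite space approach was later applied to orbit spaces in \cite{Pit19}, but we know of no improvement of the results just described.

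Our first aim is to find out, for each prime, where the answer to Stong's question changes. Put $e_p=p-1$ if $p$ is a Fermat prime (so $p\ge3$), and $e_p=p$ otherwise.

\begin{atheorem}
Suppose that $\O_p(G)\neq1$. Then $s_p(G)\leq4$ in each of the following cases:
\begin{enumerate}
\item $m_p(G)<4$ or $|G|_p<p^6$,
\item $G$ is $p$-solvable, and $m_p(G)<e_p^2$ or $|G|_p<p^{e_p^2+2}$.
\end{enumerate}
For every $p$ there is a group with $\O_p(G)\ne1$ and $s_p(G)=\infty$ attaining both bounds of (1), and a solvable one attaining both bounds of (2).
\end{atheorem}

Our second aim is to decide how far the algebraic description of contractibility sought in \cite{MP18} can be carried. Let $T_0$ be the set of elements of order $p$ of $G$, and let $T_{j+1}$ consist of those $x\in T_j$ whose centralizer in $T_j$ is maximal under inclusion. Then $s_p(G)\le 2j+1$ if and only if $\gen{T_j}$ is abelian, and $s_p(G)\le 2j+2$ if and only if $T_j$ meets the center of $\gen{T_j}$ (Proposition \ref{propCriterion}). This is essentially a translation of \cite[Theorems 4.9 and 4.11]{MP18}. It gives
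\[s_p(G)<2|G|_p\qquad\text{whenever } s_p(G)<\infty.\]
A contractible $\S_p(G)$ needs at most two steps, so one might hope that a bounded part of the recursion is always enough. Our main results show that it is not, and that no other first-order condition can replace it.

\begin{btheorem}
For every prime $p$ and every $n\geq0$ there is a solvable group $G$, of derived length at most $6$, with $s_p(G)=n$. For $n\ge2$ it can be chosen with $|G|\leq n^{C_p}$, where $C_p$ depends only on $p$.
\end{btheorem}

\begin{ctheorem}
There is an absolute constant $C$ such that for every prime power $q=p^f\geq3$ some group $G$ satisfies $|G|\leq q^C$ and $q\leq s_p(G)<\infty$. For every $p\geq5$ there is a group with $|G|_p=p^{204}$ and $3p-4\leq s_p(G)\leq 3p+3$.
\end{ctheorem}

Thus the bound $2|G|_p$ is optimal up to the value of the exponent, which we do not determine. Moreover, no function of the height of a contractible $\A_p(G)$ bounds the number of steps for all primes.

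\begin{dtheorem}
Fix a prime $p$. There is no first-order sentence in the language of groups which, among the finite solvable groups with $\O_p(G)\neq1$, holds exactly when $\A_p(G)$ is contractible.
\end{dtheorem}

In contrast, $\S_p(G)$ is contractible if and only if some element of order $p$ commutes with all its conjugates, and this is a first-order condition. Other properties of finite groups which are not first-order were found by Cornulier and Wilson \cite{CW}.

The last three theorems come from one construction, given in Section \ref{secConstruction}. It encodes a directed graph in a group so that a contraction of $\A_p(G)$ has to remove each path from its ends, one vertex at a time. Graphs were encoded in commutator maps of $p$-groups of class two by Mekler \cite{Mek81}, and Giudici and Parker \cite{GP13} used groups of class two to obtain commuting graphs of large diameter. Such groups alone do not suffice here, since $s_p(P)\le2$ for every $p$-group $P$.

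Throughout, groups, modules and posets are finite. The results of \cite{MP18} are numbered as in its arXiv version.

\section{Preliminaries on finite spaces and commuting elements}

We refer to \cite{Bar11} for the homotopy theory of finite spaces. Following \cite[Definition 4.1]{MP18}, a poset $X$ is \emph{contractible in $n$ steps} if there are order-preserving maps $\Id_X=f_0,f_1,\ldots,f_n:X\to X$, each comparable with the next, such that $f_n$ is constant. It is a contractible finite space if and only if this holds for some $n$.

We denote by $T(G)$ the set of elements of order $p$ of $G$, and put $\Omega_1(G)=\gen{T(G)}$. Let $S\subseteq T(G)$ be non-empty. We write $C_S(x)$ for the set of elements of $S$ commuting with $x$. An \emph{apex} of $S$ is an element $z\in S$ with $C_S(z)=S$. For $x,z\in S$, we say that $z$ \emph{dominates $x$ in $S$} if $C_S(x)\subseteq C_S(z)$. A subset $S'\subseteq S$ is a \emph{reduction} of $S$ if every element of $S$ is dominated in $S$ by an element of $S'$. The set $S^*$ of those $x\in S$ for which $C_S(x)$ is maximal is a reduction of $S$. The sets of the introduction are $T_0=T(G)$ and $T_{j+1}=T_j^*$.

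These notions come from the theory of dismantlable graphs \cite{NW83} and strong collapses \cite{BM12}. The sequence $(T_j)$ is the corner ranking procedure of \cite{OO} applied to the commuting graph on $T(G)$. We prove the following form of \cite[Theorems 4.9 and 4.11]{MP18} directly, since we need it for arbitrary reductions.

\begin{proposition}\label{propCriterion}
Let $T(G)=B_0\supseteq B_1\supseteq\cdots\supseteq B_j$, where each set is a reduction of the previous one.
\begin{enumerate}
\item If $B_j$ is commutative, then $s_p(G)\leq 2j+1$.
\item If $B_j$ has an apex, then $s_p(G)\leq 2j+2$.
\end{enumerate}
For the sequence $B_i=T_i$, both converses hold.
\end{proposition}

\begin{proof}
For $n\geq1$, an \emph{$n$-fence} on a poset is an alternating sequence $\Id\leq f_1\geq f_2\leq\cdots f_n$ of order-preserving self-maps with $f_n$ constant. A map $f\leq\Id$ on $\A_p(G)$ fixes the subgroups of order $p$, so it is the identity. Hence, after deleting redundant maps and repeating the last one, any contraction of $\A_p(G)$ in $n$ steps becomes an $n$-fence.

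Let $\C(S)$ be the poset of non-empty commutative subsets of $S$. The maps $\alpha(A)=A-\{1\}$ and $\gamma(c)=\gen{c}$ between $\A_p(G)$ and $\C(T(G))$ satisfy $\gamma\alpha=\Id$ and $\alpha\gamma\geq\Id$. Composing with them, we see that $s_p(G)\leq n$ if and only if $\C(T(G))$ has an $n$-fence.

Clearly $\C(S)$ has a $1$-fence if and only if $S$ is commutative. In a longer fence, if $x,y\in S$ commute, the commutative set $f_1(\{x,y\})$ contains $y$ and $f_2(\{x\})$. Therefore
\begin{equation}\label{eqDom}
\text{every element of $f_2(\{x\})$ dominates $x$ in $S$.}
\end{equation}
In particular a $2$-fence yields an apex. Conversely, an apex $z$ yields the $2$-fence $c\subseteq c\cup\{z\}\supseteq\{z\}$.

Let $S'$ be a reduction of $S$. Choose $\rho:S\to S'$ which is the identity on $S'$ and such that $\rho(x)$ dominates $x$. If $c$ is commutative, so is $c\cup\rho(c)$. Thus an $n$-fence on $\C(S')$ gives the $(n+2)$-fence
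\[c\subseteq c\cup\rho(c)\supseteq\rho(c)\subseteq f_1(\rho(c))\supseteq\cdots\]
on $\C(S)$. This proves (1) and (2).

For the converses, it is enough to turn an $(n+2)$-fence on $\C(S)$, with $n\ge1$, into an $n$-fence on $\C(S^*)$. Let $c\in\C(S^*)$. By \eqref{eqDom} and maximality, for each $x\in c$ the set $f_3(c)\supseteq f_2(\{x\})$ contains an element with the same centralizer in $S$ as $x$. Hence $c\cup f_3(c)$ is commutative. If $n=1$, then $f_3$ is constant, and the same observation shows that $S^*$ is commutative. If $n\geq2$, take $\rho:S\to S^*$ as above. Then
\[c\subseteq\rho(c\cup f_3(c))\supseteq\rho(f_4(c))\subseteq\cdots\rho(f_{n+2}(c))\]
is an $n$-fence on $\C(S^*)$.
\end{proof}

\begin{corollary}
If $\A_p(G)$ is contractible and $G$ has $c$ conjugacy classes of subgroups of order $p$, then $s_p(G)\leq 2c-1<2|G|_p$.
\end{corollary}

\begin{proof}
Each $T_j$ is non-empty and closed under conjugation and non-trivial powers. So the sequence is constant from $T_{c-1}$ on, and $T_{c-1}$ must be commutative.
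\end{proof}

\begin{remark}\label{remRigid}
If $x\in T_j$ and every element of $T(G)$ centralizing $C_{T_j}(x)$ lies in $\gen{x}$, then $x\in T_{j+1}$. All our lower bounds rest on this fact. We call $D\subseteq T(G)$ \emph{rigid} if, for each $u\in D$, every element of $T(G)$ centralizing $C_D(u)$ lies in $\gen{u}$. By induction, a rigid set is contained in every $T_j$. Hence $s_p(G)=\infty$ if $G$ has a non-commutative rigid subset.
\end{remark}

\section{The sharp bounds for Stong's question}

We begin with the linear groups from which the extremal examples are built.

\begin{lemma}\label{lemPairs}
In each of the following cases there is a group $F=\Omega_1(F)$ with $|F|_p=p$ and an $\FF_pF$-module $Y$ of dimension $e$ with $C_Y(F)=0$:
\begin{enumerate}
\item $e=2$,
\item $e=p$, with $F$ metacyclic,
\item $e=p-1$ for a Fermat prime $p$, with $F$ solvable.
\end{enumerate}
Such a group $F$ has no central element of order $p$.
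\end{lemma}

\begin{proof}
For (1), take $\SL_2(p)$ and its natural module.

For (2), let $Y=\FF_{p^p}$, let $u$ be the Frobenius automorphism and let $Q\leq Y^\times$ have order $(p^p-1)/(p-1)$. This order is prime to $p-1$, so $C_Q(u)=1$ and $Q=[Q,u]$. Take $F=Q\gen{u}$.

For (3) we use the classical example of Hall and Higman \cite{HH56}. Write $p=2^n+1$ and let $Q$ be the extraspecial group $2^{1+2n}_-$. Since $p$ divides the order of $\mathrm{Out}(Q)=\mathrm{O}^-_{2n}(2)$, the group $Q$ has an automorphism of order $p$. It is irreducible on $Q/Z(Q)$, because $2$ has order $2n$ modulo $p$. The faithful irreducible $\FF_pQ$-module $Y$ is unique, absolutely irreducible and of dimension $2^n$. So the automorphism is induced by some $u\in\GL(Y)$ with $u^p$ scalar, and after rescaling $u^p=1$. Again $Q=[Q,u]$, and we take $F=Q\gen{u}$.

Finally, a central element of order $p$ would generate $\Omega_1(F)=F$, and then $C_Y(F)\neq0$.
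\end{proof}

We will use the following case of \cite[Theorem B]{HH56}: if $H$ is a $p$-solvable linear group in characteristic $p$ with $\O_p(H)=1$, then every element of order $p$ of $H$ has a Jordan block of size at least $e_p$.

\begin{theorem}\label{thmSharp}
Suppose that $\O_p(G)\neq1$. Then $s_p(G)\leq4$ in each of the following cases:
\begin{enumerate}
\item $m_p(G)<4$ or $|G|_p<p^6$,
\item $G$ is $p$-solvable, and $m_p(G)<e_p^2$ or $|G|_p<p^{e_p^2+2}$.
\end{enumerate}
For every $p$ there is a group with $\O_p(G)\ne1$ and $s_p(G)=\infty$ attaining both bounds of (1), and a solvable one attaining both bounds of (2).
\end{theorem}

\begin{proof}
Put $e=2$ in case (1) and $e=e_p$ in case (2). If a subgroup of $G$ acts irreducibly on an $\FF_p$-space, each of its elements of order $p$ either acts trivially or has a Jordan block of size at least $e$. This is obvious in case (1). In case (2) it follows from the Hall--Higman theorem, since an irreducible linear group in characteristic $p$ has no non-trivial normal $p$-subgroup.

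Let $V\leq\O_p(G)$ be a minimal normal subgroup of $G$. By hypothesis, $\dim V<e^2$ or $|G/V|_p\leq p$. Let $x\in T(G)$ act non-trivially on $V$ and put $K=\Omega_1(C_G(x))$. We claim that $C_V(K)\neq0$.

If $|G/V|_p\leq p$, then $K\leq V\gen{x}$ and $C_V(K)=C_V(x)\neq0$. Suppose that $\dim V<e^2$, and let $r\geq e$ be the largest size of a Jordan block of $x$ on $V$. The subspace $(x-1)^{r-1}V$ is non-zero and $K$-invariant. Its dimension is the number of blocks of size $r$, which is less than $e$. So every element of order $p$ of $K$ acts trivially on each irreducible $K$-submodule of this subspace. As $K=\Omega_1(K)$, the claim follows.

A non-zero element of $C_V(K)$ dominates $x$. Hence $T(C_G(V))$ is a reduction of $T(G)$. It has an apex in $V$, so $s_p(G)\leq4$.

For the last assertion, take $(F,Y)$ as in Lemma \ref{lemPairs}, with $F$ solvable in case (2), and let
\[V=Y\otimes Y,\qquad G=V\rtimes(F\times F).\]
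Then $|G|_p=p^{e^2+2}$. Every element of $T(F)$ acts non-trivially on $Y$, since its conjugates generate $F$. By filtering one tensor factor, we see that the fixed space in $V$ of an element of $T(F\times F)$ has dimension at most $e(e-1)\leq e^2-2$. Since $|F\times F|_p=p^2$, it follows that $m_p(G)=e^2$.

An element of $T(G)$ centralizing $1\times F$ lies in $F\times1$, because $F$ has no central element of order $p$ and $C_V(1\times F)=0$. If it also commutes with some $u\in T(F\times1)$, it lies in $\gen{u}$. By symmetry, the non-commutative set $T(F\times1)\cup T(1\times F)$ is rigid, and $s_p(G)=\infty$.
\end{proof}

\begin{remark}
For $p=2$ this group has order $576$, and we recover without a computer that this is the least order of a counterexample. Indeed, by the theorem a smaller one would have $p=2$ and order $2^am$ with $m\in\{1,3,5,7\}$. These orders are excluded by \cite[Remark 3.1 and Proposition 3.2(4)]{MP18}.
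\end{remark}

\begin{example}\label{exSmall}
The groups $\ZZ_p$, $\ZZ_p^2$ and the group of unitriangular $3\times3$ matrices over $\FF_p$ have $s_p=0$, $1$ and $2$ respectively. Take $(F,Y)$ as in Lemma \ref{lemPairs}(2) and let $B=Y\rtimes F$. As in the proof above, $T(Y)$ is a reduction of $T(B)$. Since $B=\Omega_1(B)$ has no central element of order $p$, we get $s_p(B)=3$. Similarly, $T(Y\times F)$ is a reduction of $T(B\times F)$, and it has an apex. By Remark \ref{remRigid}, the set $T_1$ of $B\times F$ contains the non-commutative set $T(1\times F)$. Hence $s_p(B\times F)=4$.
\end{example}

\section{A construction of groups with long contractions}\label{secConstruction}

The construction has two ingredients: a group with a cocycle, and a system of bilinear maps. Examples of both are given in the next section. All tensor products are over $\FF_p$.

\begin{definition}
Let $L$ be a group, $W$ an $\FF_pL$-module and $\delta:L\to W$ a cocycle, $\delta(gh)=\delta(g)+g\delta(h)$, which is not a coboundary. Let $L^0$ be the normal subgroup of those $g$ which act trivially on $W$ and have $\delta(g)=0$. We call $(L,W,\delta)$ a \emph{seed} if the following hold.
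\begin{itemize}
\item[(S1)] $C_W(L)=0$, and $L$ is generated by a rigid subset $D\subseteq T(L)$.
\item[(S2)] If $u\in T(L)$ acts non-trivially on $W$, then $\Omega_1(C_L(u))$ fixes a non-zero vector of $W$.
\item[(S3)] If $u\in T(L)$ acts non-trivially on $W$ and $\delta(u)\in(u-1)W$, then $u$ is dominated in $T(L)$ by an element of $T(L^0)$.
\end{itemize}
The seed is \emph{free} if for every $E\in\A_p(L)$ and $1\neq u\in E$ there is an $E$-invariant linear form $\varphi:W\to\FF_p$ with $\varphi(\delta(u))=1$.
\end{definition}

The freeness condition implies that $\delta(u)\notin(u-1)W$ for all $u\in T(L)$. In any seed, $W\neq0$ and (S1) show that $L$ is not a $p$-group. So $D$ is not commutative and, by rigidity, $L$ has no central element of order $p$.

\begin{definition}
Let $k$ be a finite field of characteristic $p$. A \emph{linking system} over $k$ consists, for each $i\in\ZZ/3$, of $k$-spaces $M_i$ and $R_i\neq0$, a non-zero linear form $\varepsilon_i:M_i\to k$ and a bilinear map $\beta_i:M_i\times M_{i+1}\to R_i$. We require that, for each $0\neq a\in M_i$, the spaces
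\[a^+=\{m\in M_{i+1}:\beta_i(a,m)=0\},\qquad a^-=\{m\in M_{i-1}:\beta_{i-1}(m,a)=0\}\]
have dimension at most $1$.

The \emph{graph} $\Delta$ of the system has as vertices of \emph{colour} $i$ the vectors $a\in M_i$ with $\varepsilon_i(a)=1$. There is an arrow $a\to b$ when $b\in a^+$.
\end{definition}

If $a\to b$, then $a^+=kb$ and $b^-=ka$. So each vertex has at most one successor and one predecessor, and $\Delta$ is a disjoint union of directed paths and cycles. We put $N(\Delta)=\infty$ if there is a cycle. Otherwise $N(\Delta)$ is the largest number of vertices of a path.

Fix a seed and a linking system. Let
\[A_i=W\otimes M_i,\quad V_i=W\otimes W\otimes R_i,\quad A=\bigoplus_iA_i,\quad V=\bigoplus_iV_i.\]
An element $g=(g_i)\in L^3$ acts on $A_i$ as $g_i\otimes1$ and on $V_i$ as $g_i\otimes g_{i+1}\otimes1$. Define biadditive maps $\omega_i:A_i\times A_{i+1}\to V_i$ by
\[\omega_i(w\otimes m,w'\otimes m')=w\otimes w'\otimes\beta_i(m,m'),\]
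and put $\omega(y,y')=\sum_i\omega_i(y_i,y'_{i+1})$ for $y,y'\in A$. Since $\omega$ is biadditive and equivariant, the rule
\[(v,y,g)(v',y',g')=\big(v+gv'+\omega(y,gy'),\;y+gy',\;gg'\big)\]
makes $V\times A\times L^3$ a group. It is the semidirect product of a $p$-group of class at most two by $L^3$. As $\delta$ is a cocycle,
\[G=\{(v,y,g):(1\otimes\varepsilon_i)(y_i)=\delta(g_i)\otimes1\text{ for all }i\}\]
is a subgroup, which we call the \emph{associated group}. It contains $V$ as a non-trivial normal $p$-subgroup, on which $(v,y,g)$ acts as $g$. If $w=\dim_{\FF_p} W$, then
\begin{equation}\label{eqOrder}
|G|=|L|^3\,|k|^{\,w\sum_i(\dim M_i-1)+w^2\sum_i\dim R_i}.
\end{equation}

In this section $x$ and $x'$ always stand for $(v,y,g)$ and $(v',y',g')$. If they commute, then $g_i$ commutes with $g_i'$ for each $i$, and
\begin{align}
(g_i-1)y_i'&=(g_i'-1)y_i,\label{eqY}\\
(g-1)v_i'+\omega_i(y_i,gy'_{i+1})&=(g'-1)v_i+\omega_i(y'_i,g'y_{i+1}).\label{eqV}
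\end{align}
For a linear form $\varphi$ on $W$, abbreviate $(\varphi\otimes1)(y_i)\in M_i$ to $\varphi(y_i)$. Suppose that $\varphi$ is invariant under $g_i,g_i'$ and that $\psi$ is invariant under $g_{i+1},g'_{i+1}$. Applying $\varphi\otimes\psi\otimes1$ to \eqref{eqV}, we get
\begin{equation}\label{eqLabels}
\beta_i\big(\varphi(y_i),\psi(y'_{i+1})\big)=\beta_i\big(\varphi(y'_i),\psi(y_{i+1})\big).
\end{equation}

Each vertex $a$ of colour $i$ gives an embedding $L\to G$, $h\mapsto(0,\delta(h)\otimes a,h)$, where the last two entries are placed in position $i$. Let $L_a$ and $D_a$ be the images of $L$ and $D$. The multiplication rule shows that $L_a$ and $L_b$ commute if $a\to b$.

\begin{lemma}\label{lemCentralizer}
Let $a$ be a vertex of colour $i$ and let $x\in T(G)$.
\begin{enumerate}
\item If $x$ centralizes $L_a$, then $g_i=1$, $y_i=0$, $v_{i-1}=v_i=0$ and $y_{i\pm1}\in W\otimes a^\pm$.
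\item If $a'\to a\to a''$ and $x$ centralizes $L_{a'}$ and $L_{a''}$, then $x\in L_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $g_i$ is central in $L$ and $g_i^p=1$, so $g_i=1$. By \eqref{eqY}, $L$ fixes $y_i$, so $y_i=0$. Let $z\in W\otimes R_i$ be the image of $y_{i+1}$ under $1\otimes\beta_i(a,\cdot)$. Equation \eqref{eqV} reads
\[(h-1)v_i+\delta(h)\otimes z=0\qquad\text{for all }h\in L,\]
where $h$ acts on the first tensor factor. If $z\neq0$, apply a linear form on $W\otimes R_i$ which sends $z$ to $-1$. This exhibits $\delta$ as a coboundary, which it is not. So $z=0$, that is, $y_{i+1}\in W\otimes a^+$. Then $v_i=0$ because $C_W(L)=0$. The same argument in $V_{i-1}$, with $h$ acting on the second factor, gives $y_{i-1}\in W\otimes a^-$ and $v_{i-1}=0$.

(2) By (1) we have $v=0$, $g_{i\pm1}=1$, $y_{i\pm1}=0$ and $y_i\in W\otimes ka$. The equation defining $G$ now forces $y_i=\delta(g_i)\otimes a$.
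\end{proof}

\begin{theorem}\label{thmConstruction}
Let $G$ be the group associated to a seed and a linking system, and suppose that $N=N(\Delta)\geq4$.
\begin{enumerate}
\item If $N=\infty$, then $\A_p(G)$ is not contractible.
\item If $N<\infty$, then $N\leq s_p(G)\leq N+7$.
\item If $N<\infty$, the seed is free and $\Delta$ has only one path with $N$ vertices, then $s_p(G)=N+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the lower bounds.} We claim that $D_a\subseteq T_j$ whenever $a$ is the middle vertex of a directed walk with $2j+1$ vertices. This is clear for $j=0$. Suppose it holds for $j$, and let $a'\to a\to a''$ be the middle of a walk with $2j+3$ vertices. For $u\in D_a$, the set $C_{T_j}(u)$ contains $D_{a'}$, $D_{a''}$ and $C_{D_a}(u)$. An element of $T(G)$ centralizing these sets lies in $L_a$ by Lemma \ref{lemCentralizer}(2), and then in $\gen{u}$ by rigidity. So $u\in T_{j+1}$, as claimed.

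Since $D_a$ is not commutative, Proposition \ref{propCriterion} gives $s_p(G)>2j+1$ whenever $2j+1\leq N$. This proves (1), the lower bound in (2), and the lower bound in (3) for odd $N$.

Suppose that the seed is free and $N=2j+2$. Let $a'\to a\to b\to b'$ be the middle of a longest path, with $a$ of colour $i$. Then $D_a\cup D_b\subseteq T_j$, so an apex $x$ of $T_j$ would centralize $L_a$ and $L_b$. By Lemma \ref{lemCentralizer}(1), all its entries would be trivial except possibly $y_{i+2}$ and $g_{i+2}$. Moreover $y_{i+2}\in W\otimes(ka'\cap kb')=0$, since $a'$ and $b'$ are distinct vertices. Then $\delta(g_{i+2})=0$, and $g_{i+2}=1$ by freeness. This gives $x=1$, which is absurd. Hence $s_p(G)>N$.

From now on $N$ is finite.

\emph{Step 2: a sequence of reductions.} We say that $x$ \emph{moves} $i$ if $g_i$ acts non-trivially on $W$, and that $x$ \emph{involves} $i$ if it moves $i$ or $y_i\neq0$. Let $B_0$ be the set of those $x\in T(G)$ such that $\delta(g_i)\notin(g_i-1)W$ for every $i$ moved by $x$.

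If $x\in T(G)$ fails this condition at $i$, then by (S3) some $z\in T(L^0)$ dominates $g_i$. The element $(0,0,z)$, with $z$ in position $i$, lies in $B_0$ and commutes with every $x'$ for which $g_i'$ commutes with $z$. So it dominates $x$. Thus $B_0$ is a reduction of $T(G)$. If the seed is free, then $B_0=T(G)$. Define
\[B_{j+1}=T(V)\cup\{x\in B_j:\ C_{B_j}(x)\text{ has no common non-zero fixed vector in }V\}.\]
This is a reduction of $B_j$, since a non-zero vector fixed by $C_{B_j}(x)$ dominates $x$ in $B_j$. We prove the following.

\smallskip
\noindent$(*)$ \emph{If $x\in B_{j+1}$ involves $i$, then it involves no other index, and $C_{B_j}(x)$ contains an element moving $i+1$ and an element moving $i-1$.}
\smallskip

First, some $0\neq w\in W$ is fixed by $g_i'$ for all $x'\in C_{T(G)}(x)$. If $x$ moves $i$, this is (S2). Otherwise \eqref{eqY} shows that all these $g'_i$ fix $y_i\neq0$, and we take a non-zero coordinate of $y_i$ with respect to an $\FF_p$-basis of $M_i$. Now suppose that $x$ involves $i+1$, or that no element of $C_{B_j}(x)$ moves $i+1$. In either case some $w'\neq0$ is fixed by $g'_{i+1}$ for all $x'\in C_{B_j}(x)$. Then $C_{B_j}(x)$ fixes $w\otimes w'\otimes R_i$ pointwise. This is impossible, as $x\in B_{j+1}-V$. The index $i-1$ is treated in the same way, using $V_{i-1}$.

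\emph{Step 3: the upper bound in (2).} We say that $x\in B_1$ \emph{has colour} $i$ if $\delta(g_i)\notin(g_i-1)W$. In that case $y_i\neq0$, so $i$ is the only index involved in $x$. The \emph{labels} of $x$ are the vectors $\varphi(y_i)$, where $\varphi$ is a $g_i$-invariant form with $\varphi(\delta(g_i))=1$. There is at least one label, and every label is a vertex of colour $i$. Every element of $B_1$ which moves $i$ has colour $i$.

If $x,x'\in B_1$ commute and have colours $i$ and $i+1$, then $g_i'$ and $g_{i+1}$ act trivially on $W$ and $y_{i+1}=0$. By \eqref{eqLabels}, there is an arrow from every label of $x$ to every label of $x'$.

Let $j\geq1$ and let $x_0\in B_j$ have colour $i$. Applying $(*)$ repeatedly in both directions, we obtain a sequence
\begin{equation}\label{eqChain}
x_{-(j-1)},\ldots,x_0,\ldots,x_{j-1}
\end{equation}
in which consecutive terms commute and $x_r\in B_{j-|r|}$ has colour $i+r$. As $\Delta$ has no cycles, any choice of labels of these elements is a path with $2j-1$ vertices.

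Take the least $j$ with $2j-1>N$, so that $2j\leq N+3$. Then no element of $B_j$ moves any index, and every element of $T(V)$ is an apex of $B_j$. Since $B_j$ is reached from $T(G)$ by $j+1$ reductions, $s_p(G)\leq2j+4\leq N+7$.

\emph{Step 4: the upper bound in (3).} Now $B_0=T(G)$. Let $x\in B_1$ have colour $i$. By $(*)$ it commutes with some $x'\in T(G)$ moving $i+1$. By freeness there are a $\gen{g_i,g_i'}$-invariant form $\varphi$ and a $g'_{i+1}$-invariant form $\psi$ with $\varphi(\delta(g_i))=\psi(\delta(g'_{i+1}))=1$. As $x$ does not involve $i+1$, equation \eqref{eqLabels} gives an arrow $\varphi(y_i)\to\psi(y'_{i+1})$. So some label of $x$ has a successor. Symmetrically, some label of $x$ has a predecessor.

For $j\geq2$ we choose such labels at the two ends of \eqref{eqChain}. It follows that, if $B_j$ has an element of colour $i$, then $\Delta$ has a path with $2j+1$ vertices whose middle vertex has colour $i$.

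Next, every $x\in B_2-V$ has a colour. Otherwise $g=1$ by freeness, and we can choose $i$ and $\varphi$ with $m=\varphi(y_i)\neq0$. Note that $\varepsilon_i(m)=0$. By $(*)$, $x$ commutes with some $x'\in B_1$ of colour $i+1$. Choose a label $b$ of $x'$ which has a predecessor $a$. By \eqref{eqLabels} we have $m\in b^-=ka$, which contradicts $\varepsilon_i(a)=1$.

If $N=2j$, then $j\geq2$ and no element of $B_j$ has a colour. So $B_j=T(V)$ is commutative and $s_p(G)\leq2j+1$. If $N=2j+1$, then again $j\ge2$, and all the elements of $B_j-V$ have the colour $i$ of the middle vertex of the unique longest path. So they centralize $V_{i+1}$. Hence $B_j$ has an apex and $s_p(G)\leq2j+2$. In both cases $s_p(G)\leq N+1$.
\end{proof}

\section{The number of steps and the limits of an algebraic description}

We construct two kinds of seeds. The first is solvable and free. The second has order bounded by a fixed power of $p$.

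\begin{proposition}\label{propSolvableSeed}
For every prime $p$ there is a free seed in which $L$ is solvable of derived length at most $4$.
\end{proposition}

\begin{proof}
Let $B=Y\rtimes F$ be the group of Example \ref{exSmall}. Choose a prime $\ell\neq p$, let $U=\FF_\ell B$ be the regular module, and put $L=\Omega_1(U\rtimes B)$. This group contains $B$ and has derived length at most $4$. Let $K$ be the normal subgroup generated by the $p'$-elements of $L$. It contains $Y=[Y,Q]$, where $Q$ is as in the proof of Lemma \ref{lemPairs}(2). So $p^2$ divides $|K|$.

Let $L$ act on $\FF_pL$ by left multiplication. The submodule $I_0$ of $K$-fixed points is spanned by the sums of the cosets of $K$, and it lies in the augmentation ideal $I$. Put
\[W=I/I_0,\qquad\delta(g)=g-1+I_0.\]

\emph{Freeness.} Let $E\in\A_p(L)$ and $1\neq u\in E$, and choose a homomorphism $\lambda:E\to\FF_p$ with $\lambda(u)=1$. Write $E=E_0\times E_1$ with $E_0=E\cap K$. Fix right transversals of $E_0$ in $K$ and of $EK$ in $L$. Each element of $L$ is uniquely a product $erc$, with $e\in E$ and $r,c$ in these transversals. Define a linear form $\varphi$ on $\FF_pL$ by $\varphi(erc)=\lambda(e)$. Its restriction to $I$ is $E$-invariant and takes the value $1$ at $u-1$. On the sum of a coset $e_1Kc$, with $e_1\in E_1$, its value is
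\[|K|\lambda(e_1)+|K:E_0|\sum_{e_0\in E_0}\lambda(e_0).\]
This is zero. Indeed, if $|E_0|\leq p$ then $p$ divides $|K:E_0|$, and otherwise every fibre of $\lambda|_{E_0}$ has size divisible by $p$. So $\varphi$ induces the required form on $W$. In particular $\delta$ is not a coboundary and (S3) is vacuous.

\emph{Condition (S1).} If $a\in I$ is fixed by $K$ modulo $I_0$, then $g\mapsto(g-1)a$ is a homomorphism from $K$ to the $p$-group $I_0$. It is trivial, so $a\in I_0$. Thus $C_W(L)=0$.

We take $D=T(L)$. Let $u,z\in D$, where $z$ centralizes $C_D(u)$, and suppose that $z\notin\gen{u}$. The group $\gen{u,z}$ has order $p^2$ and $U$ is a free module for it. So some $n\in U$ commutes with $u$ but not with $z$. Then $z^n\in C_D(u)$, so $z^n$ commutes with $z$, and $z^{-1}z^n$ is a non-trivial $p$-element of $U$. This contradiction shows that $D$ is rigid.

\emph{Condition (S2).} Let $u\in T(L)$. The $\ell$-group $[U,u]$ is generated by products of two elements of order $p$, so it lies in $L$, and hence in $K$. By coprime action it is not centralized by $u$. Therefore $K\not\leq C_L(u)$. The sum of the elements of $C_L(u)$ then lies in $I$ but not in $I_0$, and it is fixed by $C_L(u)$.
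\end{proof}

\begin{proposition}\label{propSmallSeed}
For every prime $p\geq5$ there is a seed with $\dim W=2$, $|L|_p=p^{62}$ and $|L|<p^{66}$.
\end{proposition}

\begin{proof}
Let $\Lambda=\FF_p[\tau]/(\tau^2)$, and let $H=\Lambda^2\rtimes\SL_2(p)$ act on $\Lambda^2$ by affine maps. Let $X$ be the space of polynomials in $\Lambda[\xi,\eta]$ of degree at most $4$, modulo the constants, with $H$ acting by substitution. It has dimension $28$ over $\FF_p$. Let $J$ be another copy of $\SL_2(p)$, with natural module $Y$, and put
\[L=(X\otimes Y)\rtimes(H\times J).\]
This group has the stated order. An element $(v,h,c)$ of $L$ acts on $W=\FF_p^2$ by the linear part of $h$, and $\delta(v,h,c)$ is the translation part of $h$ modulo $\tau$. This cocycle is not a coboundary, since it is non-zero on an element acting trivially on $W$. Clearly $C_W(L)=0$. Condition (S2) holds because a non-trivial unipotent element fixes exactly one line of $W$.

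\emph{Condition (S1).} As $4<p$, a class in $X$ fixed by all translations is represented by a linear form. Using $-1\in\SL_2(p)$, we get $C_X(H)=0$. Also $Z(H)=1$. It follows that an element of $T(L)$ centralizing $H$ lies in $J$. Likewise, an element of $T(L)$ centralizing $J$ lies in $H$.

Let $u_0\in H$ be the map $(\xi,\eta)\mapsto(\xi+1,\eta+\xi)$. It has order $p$ and fixes the polynomial $\theta=\eta-\xi(\xi-1)/2$. Its normal closure in $H$ maps onto $\SL_2(p)$ and contains $[\Lambda^2,\SL_2(p)]=\Lambda^2$, so it is $H$. Let $D$ consist of the $L$-conjugates of $u_0$ and of the elements of $T(J)$. Since $[X\otimes Y,J]=X\otimes Y$, the set $D$ generates $L$. We check that it is rigid.

If $u\in T(J)$ and $z\in T(L)$ centralizes $C_D(u)$, then $z$ centralizes $H$ and $u$, so $z\in\gen{u}$. Now let $z\in T(L)$ centralize $C_D(u_0)$. This set contains $T(J)$ and its conjugates under $C_X(u_0)\otimes Y$. Hence $z\in H$, and $z$ centralizes $[C_X(u_0)\otimes Y,J]=C_X(u_0)\otimes Y$. In particular $z$ fixes the class of $\theta^2$. As $z$ commutes with $u_0$, some $zu_0^n$ is a translation commuting with $u_0$, and so it is the translation by a vector $(0,b)$. Then $(\theta+b)^2-\theta^2$ is constant, which forces $b=0$. Thus $z\in\gen{u_0}$.

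\emph{Condition (S3).} Let $u=(v,h,c)\in T(L)$, where $h$ has linear part $\bar h\neq1$ and $\delta(u)\in(\bar h-1)W$. Put $K=\Omega_1(C_L(u))$. We need an element of $T(L^0)$ centralizing $K$. The image of $K$ in $H$ lies in the $p$-group $P=\Lambda^2\rtimes\gen{\bar h}$. Suppose that the image of $K$ in $J$ fixes a non-zero vector of $Y$. Then the image of $K$ in $H\times J$ is a $p$-group, so $K$ centralizes a non-zero element of $X\otimes Y\leq L^0$, and we are done.

This applies if $c\neq1$. It also applies if $c=1$ and $v$ has non-zero image $\bar v$ in $\bar X\otimes Y$, where $\bar X=X/(h-1)X$. Indeed, $K$ then fixes $\bar v$. Choose a $K$-invariant complete flag $(\bar X_r)$ of $\bar X$; its factors are trivial modules. For the least $r$ with $\bar v\in\bar X_r\otimes Y$, the image of $\bar v$ in $(\bar X_r/\bar X_{r-1})\otimes Y\cong Y$ is a non-zero fixed vector.

In the remaining case $u$ is conjugate to $h$. Conjugating further in $H$ and using the hypothesis on $\delta(u)$, we may assume that $u=h$ is the map
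\[(\xi,\eta)\mapsto(\xi+a\tau,\ \eta+\lambda\xi+b\tau),\qquad a,b\in\FF_p,\quad\lambda\in\FF_p^\times.\]
Let $z\in T(L^0)$ be the translation by $(0,\tau)$. It centralizes $P\times J$, and $K\leq(C_X(h)\otimes Y)(P\times J)$. So it suffices to show that $z$ fixes $C_X(h)$ pointwise. Let $f=f_0+\tau f_1$, with $f_0,f_1\in\FF_p[\xi,\eta]$, represent an element of $C_X(h)$. Then $f_0(\xi,\eta+\lambda\xi)-f_0(\xi,\eta)$ is constant and vanishes at the origin, so it is zero. As $\deg f_0<p$, the polynomial $f_0$ does not depend on $\eta$. Therefore $f(\xi,\eta+\tau)=f+\tau\,\partial f_0/\partial\eta=f$.
\end{proof}

All the linking systems that we need belong to the following family.

\begin{example}\label{exSystem}
Let $k=\FF_q$, $\zeta\in k^\times$ and $d\geq1$. For each $i\in\ZZ/3$, let $Z_i\subseteq k\cup\{\infty\}$ satisfy $1\leq|Z_i|\leq d$. Put $M_i=k^{d+1}$, and
\[\nu(t)=(1,t,\ldots,t^d),\qquad\nu(\infty)=(0,\ldots,0,1).\]
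The coefficients of a binary form of degree $d$ with zero set $Z_i$ define a linear form $\varepsilon_i$ which vanishes at $\nu(t)$ exactly when $t\in Z_i$. Let $R_i$ be the space of matrices $(c_{rs})_{0\le r,s\le d}$ modulo the Hankel matrices, those in which $c_{rs}$ depends only on $r+s$. It has dimension $d^2$. Put
\[\beta_0(m,m')=\beta_1(m,m')=[(m_rm'_s)],\qquad\beta_2(m,m')=[(\zeta^rm_rm'_s)].\]

For non-zero $m$ and $m'$, the matrix $(m_rm_s')$ is Hankel if and only if both are multiples of the same $\nu(t)$. For the non-trivial direction, a Hankel matrix is symmetric, so we may assume that $m'=m$. If $m_0\neq0$, the relations $m_0m_{r+1}=m_1m_r$ give $m=m_0\nu(m_1/m_0)$. If $m_0=0$, the relations $m_r^2=m_{r-1}m_{r+1}$ give $m=m_d\nu(\infty)$.

Hence we have a linking system. Apart from isolated vertices, $\Delta$ is obtained from the graph on $(k\cup\{\infty\})\times\ZZ/3$ with arrows
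\[(t,0)\to(t,1)\to(t,2)\to(\zeta t,0)\]
by deleting the pairs $(t,i)$ with $t\in Z_i$. Before the deletion, this graph consists of two triangles, over $0$ and $\infty$, and one cycle for each coset of $\gen{\zeta}$ in $k^\times$.

We denote by $\Sigma(q,\zeta)$ the system with $d=1$ and
\[\varepsilon_0(m)=m_1,\qquad\varepsilon_1(m)=m_0,\qquad\varepsilon_2(m)=m_1-m_0.\]
Here the deleted pairs are $(0,0)$, $(\infty,1)$ and $(1,2)$. So, for $q\geq3$, we have $N(\Delta)=3q-4$ if $\zeta$ generates $k^\times$, and $N(\Delta)=\infty$ otherwise.
\end{example}

We can now prove the main results.

\begin{theorem}\label{thmEveryN}
For every prime $p$ and every $n\geq0$ there is a solvable group $G$, of derived length at most $6$, with $s_p(G)=n$. For $n\ge2$ it can be chosen with $|G|\leq n^{C_p}$, where $C_p$ depends only on $p$.
\end{theorem}

\begin{proof}
Example \ref{exSmall} covers $n\leq4$. Let $N=n-1\geq4$, and let $q$ be the least power of $p$ with $3q-4\geq N$. Then $3q\leq p(N+3)\leq2pN$. We use Example \ref{exSystem} with a generator $\zeta$ of $\FF_q^\times$ and $d=2p+1$.

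First delete $(0,0)$, $(\infty,1)$ and $(1,2)$. This leaves two paths with two vertices and one with $3q-4$ vertices. From the latter delete the vertices in positions $N+1,2N+1,3N+1,\ldots$. There are at most $2p$ of these, so $1\le|Z_i|\leq d$ for each $i$. The resulting graph has one path with $N$ vertices, and all its other components are shorter paths.

Let $G$ be the group associated to this system and to the seed of Proposition \ref{propSolvableSeed}. By Theorem \ref{thmConstruction}(3), $s_p(G)=n$. The group $G$ is an extension of a group of class at most two by $L^3$, so its derived length is at most $6$. Finally $q\leq pn$, while $L$, $W$ and $d$ depend only on $p$. So \eqref{eqOrder} gives the bound on $|G|$.
\end{proof}

\begin{theorem}\label{thmHeight}
There is an absolute constant $C$ such that for every prime power $q=p^f\geq3$ some group $G$ satisfies $|G|\leq q^C$ and $q\leq s_p(G)<\infty$. For every $p\geq5$ there is a group with $|G|_p=p^{204}$ and $3p-4\leq s_p(G)\leq 3p+3$.
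\end{theorem}

\begin{proof}
Take $\Sigma(q,\zeta)$ with $\zeta$ a generator of $\FF_q^\times$. For any seed, Theorem \ref{thmConstruction}(2) gives $3q-4\leq s_p(G)\leq3q+3$. For $p\geq5$ use Proposition \ref{propSmallSeed}. By \eqref{eqOrder},
\[|G|=|L|^3q^{18}<q^{216}\qquad\text{and}\qquad|G|_p=p^{186}q^{18}.\]
The case $q=p$ is the second assertion. For the two remaining primes use Proposition \ref{propSolvableSeed} and enlarge $C$.
\end{proof}

By Proposition \ref{propCriterion}, the condition $s_p(G)\leq n$ is first-order for each fixed $n$. To show that $s_p(G)<\infty$ is not, we use the following consequence of the main theorem of Chatzidakis, van den Dries and Macintyre \cite{CDM92}. For every formula $\Phi$ in the language of rings with one free variable, there are constants $c,\mu>0$ such that, in every finite field $\FF_q$, the set defined by $\Phi$ has either at most $c$ or at least $\mu q$ elements.

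\begin{theorem}\label{thmFirstOrder}
Fix a prime $p$. There is no first-order sentence in the language of groups which, among the finite solvable groups with $\O_p(G)\neq1$, holds exactly when $\A_p(G)$ is contractible.
\end{theorem}

\begin{proof}
Fix a seed as in Proposition \ref{propSolvableSeed} and a basis of $W$. For $q=p^f\geq3$ and $\zeta\in\FF_q^\times$, let $G(q,\zeta)$ be the group associated to this seed and $\Sigma(q,\zeta)$. It is solvable and has a non-trivial normal $p$-subgroup. By Theorem \ref{thmConstruction}, $\A_p(G(q,\zeta))$ is contractible if and only if $\zeta$ generates $\FF_q^\times$.

The group $G(q,\zeta)$ is a subset of $\FF_q^r\times L^3$, with $r$ independent of $q$ and $\zeta$. Once the coordinates in $L^3$ are fixed, its defining equations and its multiplication are given by polynomials over $\FF_p$ in $\zeta$ and the other coordinates. These polynomials do not depend on $q$. A quantifier over the fixed finite set $L^3$ is a finite conjunction or disjunction. So for every sentence $\sigma$ about groups there is a ring formula which, in each of these fields, defines the set of those $\zeta\neq0$ such that $G(q,\zeta)$ satisfies $\sigma$.

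A sentence as in the statement would thus give a formula defining the set of generators of $\FF_q^\times$ for all $q=p^f\geq3$. The size of this set is Euler's function $\phi(q-1)$, which tends to infinity with $q$. On the other hand, if $q=p^{m!}$, every prime $\ell\leq m$ other than $p$ divides $q-1$. Hence
\[\frac{\phi(q-1)}{q}\leq\prod_{\ell\leq m,\ \ell\neq p}\Big(1-\frac1\ell\Big),\]
and the right-hand side tends to $0$ as $m\to\infty$. This contradicts the theorem of \cite{CDM92}.
\end{proof}

\end{document}
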